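# Shift-Share Designs with Heterogeneous Effects: The Cost of Valid Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adão, Kolesár and Morales (2019) prove that their shift-share confidence interval is valid under constant effects, and give sufficient conditions for validity under heterogeneous effects. We determine what is possible without such conditions. Their 95% interval can have limiting coverage of 83.4%, and widening it by a factor of $\sqrt2$ always restores coverage. Our main result is that no procedure improves on this constant. For some share matrices, every valid confidence set is at least $\sqrt2-\varepsilon$ times as long as theirs on average, even when the effects are in fact constant and the errors are i.i.d. normal. If spillovers are allowed, $\sqrt2$ is the exact constant for every admissible sequence of share matrices. Without spillovers, the cost disappears if the shifters are known to be identically distributed with at least three support points. For that case we construct an interval that is valid under arbitrary bounded heterogeneity and asymptotically exact under constant effects.

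## 1 Introduction

This paper concerns confidence intervals for the coefficient in the regression

$$
Y_i=\beta X_i+\epsilon_i,\qquad X_i=\sum_{s=1}^S w_{is}x_s,\qquad w_{is}\ge0,\qquad \sum_{s=1}^S w_{is}\le 1. \tag{1}
$$

Here $i=1,\dots,N$ indexes regions, the shifter $x_s$ is a shock to sector $s$, and the share $w_{is}$ measures exposure to it. Adão, Kolesár and Morales (2019, henceforth AKM) treat the shifters as independent random draws and let

$$
Y_i=Y_i(0)+\sum_{s=1}^S w_{is}\beta_{is}x_s. \tag{2}
$$

Their economic model predicts that the effects $\beta_{is}$ vary, and their central limit theorem allows this. Their result on standard errors (Proposition 5) takes the effects to be constant. Their online appendix covers two further cases: sectors that overlap negligibly, and random effects that satisfy mean-independence and covariance restrictions. The general case is left open.

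One would like a standard error that is conservative under all heterogeneity and consistent under constant effects. Neyman's variance estimator has both properties in a randomized trial. We show that under AKM's assumptions no function of the data has both, and we find the exact worst-case cost.

We begin with AKM's own interval. Its variance estimate can be too small by a factor of two, but never by more, so multiplying the standard error by $\sqrt2$ gives a valid interval. Unless two sectors have almost proportional shares, the unadjusted interval is valid under all heterogeneity only if AKM's overlap condition holds.

Our main result, Proposition 3, is a matching lower bound for arbitrary confidence sets. We place the sectors on an expander graph and construct bounded heterogeneous effects that nearly double the variance of the OLS estimator. The resulting data are almost indistinguishable from data with constant effects and i.i.d. normal errors. A valid procedure must therefore pay the factor $\sqrt2$ even in that textbook model.

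Two extensions show which assumptions drive the cost. If the shifters have a common distribution with at least three support points, a new standard error is valid under heterogeneity and consistent under constant effects. If shocks may spill over to regions that are not exposed to them, the factor $\sqrt2$ is sufficient and necessary for all admissible shares, even when the distribution of the shifters is known.

The closest precedent for our upper bound is Lu, Li and Liu (2024). They prove central limit theorems under additive interference in Bernoulli experiments and show that doubled variance estimators are conservative. Our upper bound combines the same inequality with AKM's variance decomposition, and we claim no novelty for doubling as such. Other conservative variance estimators under interference are due to Aronow and Samii (2017) and Park and Wager (2026). Harshaw, Middleton and Sävje (2021) optimize over quadratic variance bounds. Yap (2026) shows that heterogeneous means prevent consistent variance estimation and derives optimal conservative corrections. Klosin and Roth (2026) note that a positive semidefinite correction of this kind can be conservative even under the sharp null. To our knowledge, none of these papers bounds the length of every valid confidence set at constant effects.

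Borusyak, Hull and Jaravel (2022) and Alvarez, Ferman and Oliveira (2022) develop other inference methods for shift-share designs. Our use of three support points resembles the variance estimator of Harshaw et al. (2023), who assume a known design and one slope per outcome unit. Evaluating robust intervals at a simple submodel follows Low (1997) and Armstrong and Kolesár (2018). We keep our effects bounded by stopping a Brownian motion, a device used for other purposes by Lovett and Meka (2015) and Wu (2022).

Section 2 gives an example of overrejection. Section 3 states the upper and lower bounds, Section 4 contains the extensions, and Section 5 concludes. Proofs are in the Appendix.

## 2 Overrejection under heterogeneous effects

### 2.1 Setup

Until Section 4.3 there are no controls. The $N\times S$ share matrix $W$ is non-random. Let $G=W'W$, with entries $g_{st}$, and define

$$
n_s=\sum_i w_{is},\qquad \bar n=\max_s n_s,\qquad r=\sum_s n_s^2,\qquad T=\frac1r\sum_{s\ne t}g_{st}^2 .
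$$

AKM's overlap condition is $T\to0$.

Write (2) as $Y=Y(0)+\Theta x$ with $\theta_{is}=w_{is}\beta_{is}$. Let $\mathcal F_0$ be generated by $(Y(0),\Theta)$. Given $\mathcal F_0$, the shifters are independent with mean zero and variances $\sigma_s^2$. The estimand is

$$
\beta=\frac1\Pi\sum_{i,s}w_{is}\theta_{is}\sigma_s^2,\qquad \Pi=\sum_{i,s}w_{is}^2\sigma_s^2 . \tag{3}
$$

The OLS estimator is $\hat\beta=X'Y/\|X\|^2$, and AKM's standard error is

$$
\widehat{se}=\frac{\hat D^{1/2}}{\|X\|^2},\qquad \hat D=\sum_s x_s^2\hat R_s^2,\qquad \hat R=W'(Y-\hat\beta X). \tag{4}
$$

Let $\Psi(u)=P(|\mathcal N(0,1)|\le u)$, and define $z$ by $\Psi(z)=1-\alpha$. AKM's interval is $\hat\beta\pm z\,\widehat{se}$.

### 2.2 Results

The population counterpart of $\hat R$ is $R=a+Bx$, where $a=W'Y(0)$ and $B=W'(\Theta-\beta W)$. With scores $\psi_s=x_sR_s$, we have $\hat\beta-\beta=\sum_s\psi_s/\|X\|^2$, and the numerator has conditional mean zero. Define

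$$
V=\operatorname{var}\Big(\sum_s\psi_s\Bigm|\mathcal F_0\Big),\qquad D=\sum_sE[\psi_s^2\mid\mathcal F_0],\qquad H=\sum_{s\ne t}\sigma_s^2\sigma_t^2b_{st}^2 .
$$

The score $\psi_s$ is a function of $x_s$ plus $\sum_{t\ne s}b_{st}x_sx_t$. The products $x_sx_t$, $s<t$, are orthogonal to each other and to functions of a single shifter. This gives $H\le D$, as well as AKM's decomposition

$$
V=D-\sum_s\sigma_s^4b_{ss}^2+\sum_{s\ne t}\sigma_s^2\sigma_t^2b_{st}b_{ts}. \tag{5}
$$

Since $2b_{st}b_{ts}\le b_{st}^2+b_{ts}^2$,

$$
V\le D+H\le 2D. \tag{6}
$$

Equality is possible. Let $N=S$ be even, group the sectors into pairs $\{s,s'\}$, and let the shifters have unit variance. Put

$$
w_{ss}=\tfrac23,\qquad w_{ss'}=\tfrac13,\qquad \beta_{ss}=\tfrac12,\qquad \beta_{ss'}=8,\qquad Y(0)=0 .
$$

Then $\beta=2$ and $R_s=x_{s'}$, so the two scores in each pair coincide. Hence $D=S$ and $V=2S$. By Proposition 1 below, AKM's 5% test rejects the true value with limiting probability $1-\Psi(1.96/\sqrt2)\approx16.6\%$.

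In this example one could cluster on the pairs. Section 3.3 shows that in general no costless repair exists.

## 3 Asymptotic properties under heterogeneous effects

### 3.1 Assumptions

Limits are taken as $S\to\infty$. The constants $C$ and $\nu>0$ may depend on the sequence of data generating processes (DGPs), but not on $S$.

**Assumption 1 (Shares).** The shares satisfy the restrictions in (1), $\operatorname{tr}(G)/N$ is bounded away from zero, and $\bar n^2/r\to0$.

**Assumption 2 (Shifters).** Given $\mathcal F_0$, the shifters are independent with mean zero and $E[|x_s|^{4+\nu}\mid\mathcal F_0]\le C$. The ratio $\Pi/N$ converges in probability to a positive constant.

**Assumption 3 (Outcomes).** Equation (2) holds with $|\beta_{is}|\le C$ and $E[Y_i(0)^4]\le C$. The ratio $V/r$ converges in probability to a positive constant.

These are the conditions of AKM's central limit theorem without controls, with a non-degenerate limit.

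A confidence set $CI$ is any measurable set-valued function of $(W,x,Y)$. Given a sequence of share matrices, we call $CI$ *valid* if $\liminf P(\beta\in CI)\ge1-\alpha$ along every subsequence and all DGPs that satisfy Assumptions 2 and 3 along it.

### 3.2 Valid confidence intervals

**Proposition 1.** *Suppose Assumptions 1–3 hold. Then $\hat D/D\to_p1$, and for every $u_0>0$,*

$$
\sup_{u\ge u_0}\Big|P\big(|\hat\beta-\beta|\le u\,\widehat{se}\bigm|\mathcal F_0\big)-\Psi\big(u\sqrt{D/V}\big)\Big|\to_p0 .
$$

*In particular, $\hat\beta\pm\sqrt2\,z\,\widehat{se}$ is valid.*

Together with the example, this shows that the worst-case limiting coverage of AKM's interval is exactly $\Psi(z/\sqrt2)$. The next result says when the adjustment can be omitted.

**Proposition 2.** *Suppose Assumption 1 holds, and that $g_{st}^2\le(1-c)g_{ss}g_{tt}$ for all $s\ne t$ and a fixed $c\in(0,1)$. Then $\hat\beta\pm z\,\widehat{se}$ is valid if and only if $T\to0$.*

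Sufficiency is due to AKM. For necessity, some restriction on proportional shares is needed. If the sectors come in pairs with identical shares and distinct pairs do not overlap, then (5) gives $V-D=-\sum_{\{s,s'\}}(\sigma_s^2b_{ss}-\sigma_{s'}^2b_{s's'})^2\le0$.

### 3.3 A lower bound for all confidence sets

Fix a distribution $F$ with mean zero, unit variance and a finite moment of order $4+\nu$. Let $P_{\beta_0,\varsigma}$ denote the benchmark model

$$
Y=\beta_0X+\varsigma e,\qquad e\sim\mathcal N(0,I),\qquad x_s\ \text{i.i.d. } F\ \text{and independent of } e .
$$

We measure the length (Lebesgue measure) $|CI|$ of a confidence set by

$$
\Lambda=\frac{|CI|}{2z\varsigma/\sqrt{\operatorname{tr}G}} .
$$

In the benchmark, AKM's interval has $\Lambda\to_p1$ (see Appendix A.2). The interval of Proposition 1 therefore has $\Lambda\to_p\sqrt2$. Let $J$ be any bounded interval of positive length.

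**Proposition 3.** *Let $F$ be symmetric and let $\varepsilon>0$. There is a sequence of share matrices satisfying Assumption 1 for which every valid confidence set obeys*

$$
\liminf\ \bar E\big[\Psi(z\Lambda/\sqrt2)\big]\ge1-\alpha-\varepsilon
\qquad\text{and}\qquad
\liminf\ \bar E[\Lambda]\ge\sqrt2-\varepsilon . \tag{7}
$$

*Here $\bar E$ is expectation under $P_{\beta_0,1}$, averaged uniformly over $\beta_0\in J$. The matrices are square and doubly stochastic, their inverses have absolute row sums at most 3, and $T\le\varepsilon$.*

The bound on the inverse shows that these matrices also meet the rank conditions of AKM's Proposition 5. Because $\Psi$ is bounded, the first inequality in (7) shows that the bound is not driven by rare, very long intervals. For small $\varepsilon$ it rules out $\Lambda\to_p1$, which has the following consequence.

**Remark 1.** No standard error for $\hat\beta$ is both asymptotically conservative under Assumptions 1–3 and consistent under constant effects.

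To see the idea, let each region have one main sector and small shares in the neighbors of that sector in a graph. Symmetric cross effects make neighboring scores positively correlated, which doubles the variance of their sum. One would try to detect this from products of neighboring scores. But those products also contain products of the main-sector effects. On an expander, the main-sector effects can be chosen to cancel the correlation, while having small variance and summing to zero. What remains is a rank-one term in the covariance of $Y$, and it looks like a shift in $\beta$.

The bound on the effects in this construction is fixed as $S\to\infty$, but grows as $\varepsilon\to0$. A small value of $T$ is thus reassuring only in combination with a bound on heterogeneity.

## 4 Extensions

### 4.1 Identically distributed shifters

Assumption 2 lets the distribution of $x_s$ vary freely across sectors. Suppose instead that the shifters have a common, unknown distribution with variance $\sigma^2$ and at least three support points. Then $1,x_s,x_s^2$ are linearly independent, so there is a unique quadratic polynomial $h$ with

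$$
E[h(x_s)]=0,\qquad E[x_sh(x_s)]=0,\qquad E[x_s^2h(x_s)]=\sigma^2 .
$$

Let $\hat h$ solve the sample analogs of these equations. Put $k=(r/\bar n^2)^{1/5}$, and write $s\sim t$ if $s\ne t$ and $g_{st}>(n_s+n_t)/k$. Define

$$
\hat H=\sum_s\sum_{t\sim s}x_s^2\hat R_s^2\,\hat h(x_t),\qquad
\widehat{se}_*=\frac{\big(\hat D+\min\{\hat D,\max(\hat H,0)\}\big)^{1/2}}{\|X\|^2}.
$$

This standard error always lies between $\widehat{se}$ and $\sqrt2\,\widehat{se}$.

**Proposition 4.** *Suppose Assumptions 1–3 hold. Suppose that, given $\mathcal F_0$, the shifters are i.i.d. from a fixed distribution with twelve finite moments and at least three support points. Then $\hat H=H+o_p(r)$, and $\hat\beta\pm z\,\widehat{se}_*$ has limiting coverage at least $1-\alpha$. If effects are constant or $T\to0$, then $\widehat{se}_*/\widehat{se}\to_p1$. Under constant effects the coverage tends to $1-\alpha$.*

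The support condition cannot be dropped. When $F$ is uniform on $\{-1,1\}$, the proof of Proposition 3 uses only DGPs with i.i.d. shifters.

### 4.2 Spillovers

Now let $\Theta$ be arbitrary, so that a region may respond to sectors in which it has no share. If all shares are positive, this amounts to dropping the bound on $\beta_{is}$. The estimand is still (3), and (5) and (6) still hold. Write $\|B\|$ for the operator norm and $\|B\|_F$ for the Frobenius norm.

**Assumption 4 (General linear outcomes).** $Y=Y(0)+\Theta x$, and $D>0$ with probability approaching one. Moreover, $(\|a\|^2+\|B\|_F^2)/D=O_p(1)$ and $(\max_sa_s^2+\|B\|^2)/D\to_p0$.

Given Assumptions 1 and 2, this is weaker than Assumption 3. It also does not require $V$ to be of order $r$.

**Proposition 5.** *Consider any sequence of share matrices satisfying Assumption 1.*

*(i) Under Assumptions 2 and 4, the limits in Proposition 1 hold, and $\hat\beta\pm\sqrt2\,z\,\widehat{se}$ has limiting coverage at least $1-\alpha$.*

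*(ii) Let $F$ be as in Section 3.3, not necessarily symmetric. Suppose that, along every subsequence, $CI$ has limiting coverage at least $1-\alpha$ whenever Assumption 4 holds and the shifters are i.i.d. $F$ given $\mathcal F_0$. Then (7) holds with $\varepsilon=0$, where $\bar E$ now averages $P_{\beta_0,\varsigma}$ uniformly over $(\beta_0,\varsigma)\in J\times[1,2]$.*

### 4.3 Controls and instrumental variables

With controls, let $x_s$ be the deviation of the shifter from its conditional mean, let $R=W'\epsilon$ for the regression residual $\epsilon$, and let $\ddot X$ be the regressor with the controls partialled out. Assume (2) and the hypotheses of AKM's Proposition 5, other than constant effects.

AKM prove that $\|\ddot X\|^2(\hat\beta-\beta)/\sqrt r$ is then asymptotically normal with mean zero and variance $\operatorname{plim}V/r$. They also prove that their version of $\hat D$ equals $D+o_p(r)$ (Proposition 4 and Online Appendices A.1.5–A.1.6). Since $R$ is still affine in $x$ given their conditioning variables, (6) applies. Their interval widened by $\sqrt2$ is therefore valid whenever $\operatorname{plim}V/r>0$.

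For instrumental variables, let $\rho$ be the ratio of the estimands (3) for an outcome $Y_1$ and a treatment $Y_2$. Then $Y_1-\rho Y_2$ has estimand zero. Suppose it satisfies Assumptions 1, 2 and 4. By Proposition 5(i), a valid confidence set for $\rho$ consists of all $\rho_0$ such that the widened interval for the outcome $Y_1-\rho_0Y_2$ contains zero.

## 5 Concluding remarks

In AKM's model, robustness to arbitrary heterogeneity costs exactly a factor of $\sqrt2$ in length in the worst case over shares. With spillovers this is the cost for all admissible shares. We have not determined the optimal constant for each individual sequence of share matrices under Assumption 3, and we have proved Proposition 4 only without controls.

Linearity cannot be weakened to a bound on marginal effects, for a reason similar to one found by Li and Wager (2022). Take $W=\frac23I+\frac1{3S}\mathbf 1\mathbf 1'$ and shifters uniform on $\{-1,1\}$, with sample mean $\bar x$. Let $Y=e+K\bar xX$ with $e\sim\mathcal N(0,I)$ and $K>0$. Then $|\partial Y_i/\partial x_s|\le4Kw_{is}$, and the estimand $E[X'Y\mid e]/E\|X\|^2$ is zero. The term $K\bar xX$ moves $\hat\beta$ by $K\bar x$ and leaves $\widehat{se}$ unchanged, so $\hat\beta/\widehat{se}\to_d\mathcal N(0,1+4K^2/9)$. No fixed multiple of $\widehat{se}$ works for all $K$.

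## Appendix A: Proofs

We write $\lesssim$ for inequality up to a constant, $\circ$ for the entrywise product, and $\|\cdot\|_{L^p}$ for moment norms. Since $\sum_tg_{st}\le n_s$ and $r\le\bar nN$, Assumption 1 gives

$$
\|G\|\le\bar n,\qquad \|G\|_F^2\le r,\qquad \bar n^2/N^2\le r/N^2\le\bar n^2/r\to0. \tag{8}
$$

Given $\mathcal F_0$, the quadratic form $\|X\|^2=x'Gx$ has mean $\Pi$ and variance $O(r)$. Hence $\|X\|^2=\Pi+o_p(N)$.

### A.1 Auxiliary results

The central limit theorem in the first lemma is of a classical type (see de Jong, 1987). We include a proof in the form we need.

**Lemma 1.** *Let $x_s$ be independent with mean zero and $E|x_s|^{4+\nu}\le C$. Let $(a,B)$ be non-random, with $\|a\|^2+\|B\|_F^2\le C$ and $\delta:=\max_s|a_s|+\|B\|\to0$. Put $R=a+Bx$, $\psi=x\circ R$ and $M=\sum_s(\psi_s-E\psi_s)$. Then $\|\psi\|^2-E\|\psi\|^2\to_p0$, and $Ee^{iuM}-e^{-u^2\operatorname{var}(M)/2}\to0$ for every $u$.*

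*Proof.* Let $\tilde x_s$ be $x_s$ truncated at a fixed level and recentered, and define $\tilde\psi$ and $\tilde M$ from $\tilde x$. Then

$$
\psi-\tilde\psi=(x-\tilde x)\circ R+\tilde x\circ B(x-\tilde x).
$$

Independent centered variables $y_t$ satisfy $\|\sum_tc_ty_t\|_{L^4}\lesssim\|c\|\max_t\|y_t\|_{L^4}$. Therefore $E\|\psi-\tilde\psi\|^2\lesssim\max_s\|x_s-\tilde x_s\|_{L^4}^2$, which is uniformly small when the truncation level is high. The orthogonality argument behind (6), applied to the terms $x_sx_t-\tilde x_s\tilde x_t$, gives $\operatorname{var}(M-\tilde M)\le2E\|\psi-\tilde\psi\|^2$. We may thus assume that the shifters are uniformly bounded.

Redrawing $x_t$ changes $\|\psi\|^2$ by at most a constant times $|(B'(x\circ x\circ R))_t|+\|B_{\cdot t}\|^2+R_t^2$. Also $ER_t^4\lesssim(a_t^2+\|B_{t\cdot}\|^2)^2$. By the Efron–Stein inequality,

$$
\operatorname{var}\|\psi\|^2\lesssim\|B\|^2E\|R\|^2+\sum_t\|B_{\cdot t}\|^4+\sum_tER_t^4\lesssim\delta^2 .
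$$

For the second claim, write $M=\sum_sf_s+x'\tilde Bx$. Here $f_s=a_sx_s+b_{ss}(x_s^2-\sigma_s^2)$, and $\tilde B$ is $(B+B')/2$ with its diagonal removed, so $\|\tilde B\|\le2\delta$. The sum $M$ is affine in each pair $(f_s,x_s)$. Replace these pairs one at a time by independent centered Gaussian pairs with the same covariance. This preserves $\operatorname{var}(M)$. By a third-order Taylor expansion, it changes $Ee^{iuM}$ by at most a constant times

$$
\sum_s(|a_s|+|b_{ss}|+\|\tilde B_{s\cdot}\|)^3\lesssim\delta .
$$

After a rotation, the Gaussian version of $M$ is $\sum_j[c_jZ_j+\lambda_j(Z_j^2-1)]$, with $Z_j$ i.i.d. standard normal and $\max_j|\lambda_j|\lesssim\delta$. Its log characteristic function is

$$
\sum_j\Big[-iu\lambda_j-\tfrac12\log(1-2iu\lambda_j)-\frac{u^2c_j^2}{2(1-2iu\lambda_j)}\Big]=-\tfrac12u^2\operatorname{var}(M)+o(1).\qquad\blacksquare
$$

Both lower bounds use the next lemma. Let $Q_\varsigma$ be the law of $(\beta_0,x,Y)$ under which $\beta_0$ is uniform on $J$, the shifters are i.i.d. $F$ and independent of $\beta_0$, and

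$$
Y\mid\beta_0,x\sim\mathcal N\big(\beta_0X,\ \varsigma^2(I+XX'/\|X\|^2)\big).
$$

**Lemma 2.** *Under Assumption 1, uniformly over confidence sets and $\varsigma\in[1,2]$,*

$$
Q_\varsigma(\beta_0\in CI)\le\frac1{|J|}\int_JE_{\beta_0,\varsigma}\big[\Psi(z\Lambda/\sqrt2)\big]\,d\beta_0+o(1).
$$

*Proof.* Condition on $x$, and put $\omega=\sqrt2\varsigma/\|X\|$, which tends to zero in probability. Under $Q_\varsigma$, the pair $(\beta_0,\hat\beta)$ has density $|J|^{-1}\mathbb 1\{\beta_0\in J\}\phi_\omega(\hat\beta-\beta_0)$, where $\phi_\omega$ is the $\mathcal N(0,\omega^2)$ density. The residual $Y-\hat\beta X$ is independent of this pair and has the same law as in the benchmark.

Define $Q'$ by replacing the indicator with $\mathbb 1\{\hat\beta\in J\}$. This changes the law by $O(\omega)$ in total variation. Under $Q'$, the law of $\beta_0$ given the data is $\mathcal N(\hat\beta,\omega^2)$. A set of length $|CI|$ therefore contains $\beta_0$ with conditional probability at most $\Psi(|CI|/(2\omega))$. This equals $\Psi(z\Lambda/\sqrt2)+o_p(1)$, because $\|X\|^2/\operatorname{tr}G\to_p1$.

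The same change of indicator, with $\omega/\sqrt2$ in place of $\omega$, shows that the law of the data under $Q'$ is within $o(1)$ of $|J|^{-1}\int_JP_{\beta_0,\varsigma}\,d\beta_0$ in total variation. $\blacksquare$

### A.2 Proof of Propositions 1 and 5(i)

We first check that Assumptions 1–3 imply Assumption 4. The estimand is a weighted average of the $\beta_{is}$, so $|b_{st}|\le2Cg_{st}$. Hence $\|B\|\lesssim\bar n$ and $\|B\|_F^2\lesssim r$. By Minkowski's inequality, $Ea_s^4\lesssim n_s^4$. Thus $E\|a\|^2\lesssim r$ and $E\max_sa_s^4\lesssim\bar n^2r=o(r^2)$. Finally $D\ge V/2$, and $V/r$ has a positive limit.

Now suppose Assumptions 1, 2 and 4 hold. Lemma 1 holds for every deterministic array. It therefore holds uniformly over arrays with given $C$ and $\nu$ and a given vanishing bound on $\delta$. We may thus apply it, conditionally on $\mathcal F_0$, to $(a,B)/\sqrt D$. It shows that $\|\psi\|^2/D\to_p1$, and that $\sum_s\psi_s/\sqrt D$ is conditionally asymptotically $\mathcal N(0,V/D)$.

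In particular, $\hat\beta-\beta=O_p(\sqrt D/N)$. We have $\hat R-R=-(\hat\beta-\beta)Gx$ and $E\|x\circ Gx\|^2\lesssim r$. By (8),

$$
\|x\circ\hat R-\psi\|^2=O_p(Dr/N^2)=o_p(D).
$$

So $\hat D/D\to_p1$. The remaining claims follow from $(\hat\beta-\beta)/\widehat{se}=\sum_s\psi_s/\hat D^{1/2}$ and (6). $\blacksquare$

In the benchmark, $B=0$ and $D=\|a\|^2$ with $a=\varsigma W'e$. So $D$ has mean $\varsigma^2\operatorname{tr}G$ and variance $O(r)$, and $E\max_sa_s^4\lesssim r$. By (8), Assumption 4 holds and $\hat D/(\varsigma^2\operatorname{tr}G)\to_p1$. Hence AKM's interval has $\Lambda\to_p1$.

### A.3 Proof of Proposition 2

Since $H\lesssim rT$, sufficiency follows from (6) and Proposition 1. For necessity, pass to a subsequence on which $T\ge4\delta$ for a fixed $\delta\in(0,1)$.

Call a pair $s\ne t$ *heavy* if $g_{st}>\delta(n_s+n_t)$. The other pairs contribute at most $2\delta r$ to $\sum_{s\ne t}g_{st}^2$. Each sector lies in at most $1/\delta$ heavy pairs, so the heavy pairs split into at most $2/\delta$ matchings. One of these, $\mathcal M$, has $\sum_{\{s,t\}\in\mathcal M}g_{st}^2\ge\delta^2r/2$.

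Fix $\{s,t\}\in\mathcal M$ and put $m=n_s+n_t$. Define

$$
e_t=\min_\lambda\sum_iw_{it}|w_{is}-\lambda w_{it}|,\qquad e_s=\min_\mu\sum_iw_{is}|w_{it}-\mu w_{is}| .
$$

We claim that $\max(e_s,e_t)\ge c_1m$, where $c_1=c\delta^2/8$. Suppose not, and let $\lambda,\mu$ be the minimizers. Then $\lambda g_{tt}$ and $\mu g_{ss}$ are both within $cg_{st}/8$ of $g_{st}$. So $\lambda,\mu>0$ and $\lambda\mu\le(1+c/8)^2(1-c)\le1-c/2$. By symmetry we may take $\lambda\le1$. Then

$$
\tfrac c2w_{is}\le(1-\lambda\mu)w_{is}\le|w_{is}-\lambda w_{it}|+|w_{it}-\mu w_{is}| .
$$

Multiplying by $y_i=\min(w_{is},w_{it})$ and summing gives $\frac c2\|y\|^2<2c_1m$. But Cauchy–Schwarz gives $g_{st}^2\le m\|y\|^2$, so $\|y\|^2\ge\delta^2m$. This contradiction proves the claim.

Label the pair so that $e_t\ge c_1m$, and let $B^0=W'\Theta$. By linear programming duality, there are $\beta_{it}\in[-1,1]$ with $b^0_{tt}=0$ and $b^0_{st}=e_t$. Set $\beta_{is}=c_1\delta$ for all $i$. Then $b^0_{ts}\ge c_1\delta^2m$ and $0\le b^0_{ss}\le c_1\delta m$, so

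$$
2b^0_{st}b^0_{ts}-(b^0_{ss})^2-(b^0_{tt})^2\ge c_1^2\delta^2m^2\ge c_1^2\delta^2g_{st}^2 .
$$

Do this for every pair in $\mathcal M$, multiply each pair's effects by an independent random sign, and give the other sectors zero effects. Take $Y(0)=0$ and shifters uniform on $\{-1,1\}$. By (5), $V-D=q(B)$, where $q(B)=\sum_{s\ne t}b_{st}b_{ts}-\sum_sb_{ss}^2$.

Averaging over the signs removes the products between different pairs. Hence $Eq(B^0)\ge c_2r$, with $c_2=c_1^2\delta^4/2$. Also $E\beta^2\le r/(\operatorname{tr}G)^2\to0$, and $B=B^0-\beta G$ gives $|q(B)-q(B^0)|\le3|\beta|r$. For large $S$, some choice of signs therefore has $V-D\ge c_2r/2$, while $D=\|B\|_F^2\le4r$. Along a further subsequence Assumptions 2 and 3 hold, and Proposition 1 gives limiting coverage below $1-\alpha$. $\blacksquare$

### A.4 Proof of Proposition 3

We construct a mixture of admissible DGPs whose estimand is $\beta_0$ and under which $(\beta_0,x,Y)$ has a law close to $Q_1$. Fix $\eta\in(0,1/2)$ and put $c=1-2\eta$. A large integer $d$ will be chosen after $\eta$. Neither depends on $S$.

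*Step 1: the shares.* For arbitrarily large $d$, there are infinitely many simple $d$-regular graphs whose second largest adjacency eigenvalue is at most $2\sqrt{d-1}$ (Lubotzky, Phillips and Sarnak, 1988). Take such a graph on $S$ vertices, and let $A$ be its adjacency matrix divided by $d$. Put $N=S$ and

$$
W=(2I+A)/3,\qquad \lambda=2/\sqrt d<1,\qquad L=\lambda I-A+(1-\lambda)\mathbf 1\mathbf 1'/S .
$$

Then $W$ is doubly stochastic, $r=S$, and $g_{ss}=(4+1/d)/9$, so Assumption 1 holds. The series $W^{-1}=\frac32\sum_{j\ge0}(-A/2)^j$ bounds the absolute row sums of $W^{-1}$ by 3. The off-diagonal entries of $G$ are at most $1/d$, so $T\le1/d$. The eigenvalue bound gives

$$
0\preceq L\preceq2I,\qquad L\mathbf 1=0,\qquad \operatorname{tr}L\le\lambda S+1. \tag{9}
$$

*Step 2: Gaussian effects.* Let $\Gamma(u)$, $0\le u\le1$, be a Brownian motion in the symmetric matrices, specified as follows. Its diagonal has covariance $cL$ per unit time. For each edge $\{s,t\}$, the entry $\gamma_{st}=\gamma_{ts}$ has variance $c/d$ per unit time and is independent of all other entries. The remaining entries are zero.

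Independently, draw the $x_s$ i.i.d. from $F$ and $\beta_0$ uniformly from $J$. Write $\mathsf X=\operatorname{diag}(x)$. Given $x$, the process $\Gamma(u)x$ has covariance per unit time

$$
c\big[\mathsf XL\mathsf X+\mathsf XA\mathsf X+\operatorname{diag}(A(x\circ x))\big]=c\operatorname{diag}(q)+vv', \tag{10}
$$

where

$$
q_i=\lambda x_i^2+\sum_sA_{is}x_s^2,\qquad v=\sqrt{c(1-\lambda)/S}\;x .
$$

The terms $\mathsf XA\mathsf X$, which would reveal the correlation between neighbors, have cancelled.

*Step 3: bounded effects.* Let $\ell_s=\min(|x_s|,d)$ and $\sigma_s^2=E[x_s^2\mid\ell_s]$. Call region $i$ *active* if $cq_i\le1-\eta$ and $\ell_s<d$ for $s=i$ and all neighbors $s$ of $i$. The vector $\ell$ determines which regions are active, and it determines $q_i$ for those regions.

Set $\tau_i=0$ for inactive regions. For active regions, let $\tau_i$ be the first time at which $\max_s|\gamma_{is}(u)|=d$, capped at 1. The variances of the entries in a row of $\Gamma(1)$ sum to at most 2. By the inequalities of Chebyshev and Doob,

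$$
p:=\max_iP(\tau_i<1)\le\frac{d+1}{d^2}+\max_iP(q_i>1+\eta)+\frac2{d^2}.
$$

Since $q_i$ has mean $1+\lambda$ and variance $O(1/d)$, we have $p\to0$ as $d\to\infty$, uniformly in $S$.

Let $\tilde\gamma_{is}=\gamma_{is}(\tau_i)$. The event $\mathcal E=\{\sum_s\sigma_s^2\ge S/2\}$ has probability tending to one, and $\Pi\ge2S/9$ on it. Define

$$
\Theta=\tilde\Gamma+(\beta_0-\bar\gamma)W,\qquad \bar\gamma=\frac1\Pi\sum_{i,s}w_{is}\tilde\gamma_{is}\sigma_s^2,
$$

with $\bar\gamma=0$ off $\mathcal E$. Let $\xi$ and $\chi$ be standard Brownian motions in $\mathbb R^S$ and let $e\sim\mathcal N(0,I)$, independent of each other and of everything above. Put $\kappa_i=\max(1-\eta-cq_i,0)^{1/2}$ and

$$
Y_i(0)=\kappa_i\xi_i(\tau_i)+\sqrt{1-\eta}\,\big(\chi_i(1)-\chi_i(\tau_i)\big)+\sqrt\eta\,e_i,\qquad Y=Y(0)+\Theta x .
$$

*Step 4: admissibility.* Condition on $(\beta_0,\ell,\Gamma(\cdot))$, with $\ell$ in $\mathcal E$. This defines a DGP with the following properties.

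- The shifters are independent and symmetric, with variances $\sigma_s^2$. Their moments of order $4+\nu$ are bounded by a constant that depends only on $d$ and $F$.
- The matrix $\Theta$ is non-random. Since $|\tilde\gamma_{is}|\le3d^2w_{is}$, it has the form in (2) with $|\beta_{is}|\le|\beta_0|+6d^2$. The estimand (3) equals $\beta_0$.
- The $Y_i(0)$ are centered normal, independent of each other and of $x$, with variances $1-cq_i\tau_i\in[\eta,1]$.

By symmetry of the shifters, $V$ equals $\sum_s\sigma_s^2a_s^2$ plus a non-random, non-negative term of size $O(S)$. The sum is a Gaussian quadratic form with variance $O(S)$, and its mean lies between $2\eta S/9$ and $O(S)$. Hence every sequence of such DGPs has a subsequence that satisfies Assumptions 2 and 3.

The limiting coverage of a valid confidence set is therefore at least $1-\alpha$ uniformly over these DGPs. Integrating over them gives

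$$
\liminf P(\beta_0\in CI)\ge1-\alpha. \tag{11}
$$

*Step 5: the law of the data.* Now condition only on $(\beta_0,x)$. By (10), $U(u)=\Gamma(u)x+\kappa\circ\xi(u)$ is a Brownian motion with covariance $\Sigma=\Omega+vv'$, where $\Omega$ is diagonal with entries $\max(1-\eta,cq_i)$. Take one more independent standard Brownian motion $\zeta_0$, and set

$$
\zeta=v'\Sigma^{-1}U+(1-v'\Sigma^{-1}v)^{1/2}\zeta_0,\qquad Z=U-v\zeta .
$$

Computing covariances shows that $\zeta$ is a standard Brownian motion, that $Z$ has covariance $\Omega$, and that the two are independent. Both are martingales in the filtration generated by $(\Gamma,\xi,\chi,\zeta_0)$, in which the $\tau_i$ are stopping times. Define

$$
\tilde Z_i(u)=Z_i(u\wedge\tau_i)+\sqrt{1-\eta}\,\big(\chi_i(u)-\chi_i(u\wedge\tau_i)\big).
$$

If $\tau_i>0$, then $\Omega_{ii}=1-\eta$. So each $\tilde Z_i$ is a continuous martingale with quadratic variation $(1-\eta)u$. Its covariation with $\zeta$ and with every other $\tilde Z_j$ is zero. By Lévy's characterization, $\tilde Z(1)\sim\mathcal N(0,(1-\eta)I)$ independently of $\zeta(1)$. Thus, with

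$$
Y^*=\beta_0X+\tilde Z(1)+\zeta(1)X/\|X\|+\sqrt\eta\,e,
$$

the triple $(\beta_0,x,Y^*)$ has law $Q_1$. The actual outcome is $Y=Y^*+\Delta$, where

$$
\Delta=\zeta(1)\Big(v-\frac X{\|X\|}\Big)-\big(v_i[\zeta(1)-\zeta(\tau_i)]\big)_{i\le S}-\bar\gamma X. \tag{12}
$$

The vector $\Delta$ does not involve $e$. Given everything except $e$, the vectors $Y$ and $Y^*$ are normal with covariance $\eta I$, and their means differ by $\Delta$. The total variation distance between the law of $(\beta_0,x,Y)$ and $Q_1$ is therefore at most

$$
E\min\{1,\|\Delta\|/\sqrt\eta\}. \tag{13}
$$

*Step 6: the remainder.* In this step, implicit constants depend only on $F$ and $\nu$. We bound the three terms of (12) in turn.

The ratios $\|x\|^2/S$, $x'X/S$ and $\|X\|^2/S$ converge in probability to $1$, $2/3$ and $(4+1/d)/9$. Hence $\big\|x/\sqrt S-X/\|X\|\big\|\le d^{-1/2}+o_p(1)$, and

$$
\big\|v-X/\|X\|\big\|\le2\eta+\lambda+d^{-1/2}+o_p(1).
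$$

The second term has expected squared norm $\sum_iE[v_i^2(1-\tau_i)]\lesssim p^{1/2}$, by Cauchy–Schwarz.

For the third term,

$$
E\|\bar\gamma X\|^2=E[\bar\gamma^2\Pi]\lesssim\frac1SE\Big(\sum_{i,s}w_{is}\tilde\gamma_{is}\sigma_s^2\Big)^2 .
$$

Apply the Itô isometry given $\ell$. Each of the $Sd/2$ edges contributes $O(d^{-3})$ to the last expectation. The diagonal contributes at most $\int_0^1E[y(u)'Ly(u)]\,du$, where $y_s(u)=\sigma_s^2\mathbb 1\{u<\tau_s\}$. Let $\bar y=(\sigma_s^2)_{s\le S}$. By (9),

$$
y(u)'Ly(u)\le2\bar y'L\bar y+4\sum_s\sigma_s^4\mathbb 1\{\tau_s<1\}.
$$

The entries of $\bar y$ are i.i.d. and $L\mathbf 1=0$, so $E[\bar y'L\bar y]=\operatorname{var}(\sigma_1^2)\operatorname{tr}L\lesssim\lambda S+1$. By the inequalities of Hölder and Jensen, $E[\sigma_s^4\mathbb 1\{\tau_s<1\}]\lesssim p^{\nu/(4+\nu)}$. Thus

$$
E\|\bar\gamma X\|^2\lesssim d^{-2}+\lambda+S^{-1}+p^{\nu/(4+\nu)} .
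$$

For $d$ large enough, these three bounds show that the limit superior of (13) is at most $3\sqrt\eta$. By (11) and Lemma 2,

$$
\liminf\bar E\big[\Psi(z\Lambda/\sqrt2)\big]\ge1-\alpha-3\sqrt\eta .
$$

Since $\Psi$ is concave on $[0,\infty)$, Jensen's inequality gives, for small $\eta$,

$$
\liminf\bar E[\Lambda]\ge\frac{\sqrt2}{z}\,\Psi^{-1}(1-\alpha-3\sqrt\eta).
$$

Choosing $\eta$ small, and then $d\ge1/\varepsilon$ large, proves the proposition. $\blacksquare$

### A.5 Proof of Proposition 4

Each sector has at most $k$ neighbors under $\sim$, and $k\to\infty$. Let $\tilde H=\sum_sU_s$, where $U_s=x_s^2R_s^2\sum_{t\sim s}h(x_t)$. Moments below are conditional on $\mathcal F_0$.

For $t\ne s$, integrating first over $x_t$ gives $E[x_s^2R_s^2h(x_t)]=\sigma^4b_{st}^2$. The pairs omitted from $\tilde H$ satisfy $b_{st}^2\lesssim g_{st}(n_s+n_t)/k$. Hence $|E\tilde H-H|\lesssim r/k$.

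Put $m_s=|a_s|+n_s$. Both $R_s$ and $(Gx)_s$ have $L^{12}$ norm $O(m_s)$. Suppose that $x_t$ is redrawn. By Hölder's inequality, the change in $U_s$ has $L^2$ norm $O(km_s^2)$ if $t=s$ or $t\sim s$, and $O(km_sg_{st})$ otherwise. The Efron–Stein inequality gives

$$
\operatorname{var}(\tilde H)\lesssim k^4\sum_sm_s^4+k^2\|Gm\|^2=O_p(k^4\bar n^2r)=O_p(r^2/k).
$$

Thus $\tilde H=H+o_p(r)$.

Since $\hat R=R-(\hat\beta-\beta)Gx$, the difference $\hat H-\tilde H$ is a polynomial in $\hat\beta-\beta$ and the three coefficients of $\hat h-h$. It has no constant term, and its coefficients are $O_p(kr)$ by the same moment bounds. Now $\hat\beta-\beta=O_p(\sqrt r/N)$, and the coefficients of $\hat h-h$ are $O_p(S^{-1/2})$. By (8) and $r\le S\bar n^2$, both rates are at most $\bar n/\sqrt r=k^{-5/2}$. So $\hat H=H+o_p(r)$.

Because $0\le H\le D$ and $D\ge V/2$, it follows that $\widehat{se}_*^2/\widehat{se}^2=(D+H)/D+o_p(1)$. By Proposition 1, the conditional coverage is $\Psi(z\sqrt{(D+H)/V})+o_p(1)$. By (6), this is at least $1-\alpha+o_p(1)$. Finally, $H\lesssim rT$, and under constant effects $H=0$ and $V=D$. $\blacksquare$

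### A.6 Proof of Proposition 5(ii)

Let $\Xi$ be an $N\times N$ matrix of i.i.d. standard normals. Define

$$
M_0=(\Xi+\Xi')/\sqrt2,\qquad K=WW'/\|G\|_F,\qquad M=M_0-\operatorname{tr}(KM_0)K .
$$

Since $\|K\|_F=1$, the variable $\operatorname{tr}(KM_0)$ is $\mathcal N(0,2)$ and independent of $M$, and $\operatorname{tr}(W'MW)=0$. Independently, draw $(\beta_0,\varsigma)$ uniformly from $J\times[1,2]$ and the shifters i.i.d. from $F$. Set

$$
Y(0)=0,\qquad \Theta=\beta_0W+\varsigma MW/\sqrt{\operatorname{tr}G}.
$$

The estimand is $\beta_0$.

We check Assumption 4. Here $a=0$, $B$ is proportional to $W'MW$, and $D\ge\|B\|_F^2$. It suffices to show that $\|W'MW\|/\|W'MW\|_F\to_p0$. Chevet's inequality gives

$$
E\|W'\Xi W\|\lesssim\|W\|\,\|W\|_F\le\sqrt{\bar nN}=o(N).
$$

The variable $\|W'M_0W\|_F$ has second moment $(\operatorname{tr}G)^2+\|G\|_F^2$. It is a $\sqrt2\,\bar n$-Lipschitz function of $\Xi$, so its variance is at most $2\bar n^2$. By (8), it equals $\operatorname{tr}G+o_p(N)$. Finally, $\|W'KW\|_F\le\bar n=o(N)$, so passing from $M_0$ to $M$ changes neither conclusion. Thus Assumption 4 holds, and so does (11).

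Given $x$, the vector $MX$ is centered normal with covariance

$$
\|X\|^2I+XX'-2KXX'K .
$$

We have $E\|KX\|^2=\operatorname{tr}(G^3)/\|G\|_F^2\le\bar n$, so $\|KX\|^2/\|X\|^2\to_p0$. Dropping the last term, which has rank one, therefore changes the law by $o_p(1)$ in total variation. After this change,

$$
Y\mid\beta_0,\varsigma,x\sim\mathcal N\big(\beta_0X,\ \tilde\varsigma^2(I+XX'/\|X\|^2)\big),\qquad \tilde\varsigma=\varsigma\|X\|/\sqrt{\operatorname{tr}G}.
$$

Given $(\beta_0,x)$, the law of $\tilde\varsigma$ is within $o_p(1)$ of the uniform law on $[1,2]$ in total variation. Hence the law of $(\beta_0,x,Y)$ is within $o(1)$ of $\int_1^2Q_\varsigma\,d\varsigma$. Lemma 2 and (11) give the first inequality in (7) with $\varepsilon=0$. Jensen's inequality gives the second. $\blacksquare$
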